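# Fluctuations of the Complex Wigner Time Delay as a Counter of S-matrix Poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a wave-chaotic system with uniform absorption $\eta$, the mean of the real part of the complex Wigner time delay is known to give the fraction $F(\eta)$ of $S$-matrix poles with widths above $\eta$. We study the distribution of this counter for one scattering channel, at arbitrary coupling and absorption. With time-reversal invariance no determinantal or Pfaffian description of the poles is known. We prove that their number in any region is nevertheless distributed as a sum of independent Bernoulli variables. The time delay averaged over a long energy window then obeys a central limit theorem and a large deviation principle. Its variance is bounded on both sides by the mean curve $F$, and the bounds merge at strong absorption and perfect coupling. For a finite cavity, comparing the variance with $F(\eta)-F(2\eta)$ distinguishes the three Dyson classes.

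*Introduction.* This paper concerns wave-chaotic systems probed through a single channel, such as a microwave cavity or graph with one port. The reflection amplitude $S(E)$ has poles $E_j-i\Gamma_j$ in the lower half-plane. On scales of the mean level spacing $\Delta$, their statistics are described by Random Matrix Theory (RMT) and depend only on the coupling strength and the symmetry index $\beta=1,2,4$.

With absorption the Wigner time delay $\tau_{\rm W}$ becomes complex [1]. Chen, Anlage and Fyodorov showed that the mean of ${\rm Re}\,\tau_{\rm W}$ counts the poles with $\Gamma_j>\eta$, and confirmed this with microwave graphs [2]. The width distribution that enters this mean is now known in all three symmetry classes [3–5]. The cubic tails of the delay distribution found in [2] also occur in more general systems [6].

These results concern averages, or the delay at a single energy. They do not give the accuracy of the counter read from one sample and one energy window. Since ${\rm Re}\,\tau_{\rm W}$ has infinite variance, even the order of the error needs an argument.

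For broken time-reversal invariance ($\beta=2$) the poles are determinantal [7], so their counts are sums of Bernoulli variables [8,9]. The number variance [10] and the full counting statistics [11] have been computed for truncated unitary matrices. For one channel and $\beta=4$ the poles are Pfaffian [12]. For time-reversal invariant systems ($\beta=1$), the joint density [13] and its local limit [14] are known. To our knowledge no limit theorem for the counter has been available in that class.

Here we obtain one by using stable polynomials [15,16]. Related properties are known for particles on a line: total positivity implies stability [17], and Gaussian $\beta$-ensembles with $\beta\le2$ are Lorentzian [18]. Our main step writes the $\beta=1$ pole density as a limit of contractions of two determinantal weights.

*Theory.* We set $\hbar=1$ and $\Delta=2\pi$, so that the Heisenberg time is one. In the effective Hamiltonian formalism,

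$$
S(E)=\frac{1-iK(E)}{1+iK(E)},\qquad K(E)=\pi W^\dagger\frac1{E-H}W,\qquad \tau_{\rm W}=-i\,\partial_E\log S(E+i\eta). \tag{1}
$$

Here $H$ is an $n\times n$ GOE or GUE matrix, with spacing $2\pi$ at the band centre $E=0$. The fixed vector $W$, real for $\beta=1$, has $\pi|W|^2=2\kappa n$. The coupling constant is $g=(\kappa+\kappa^{-1})/2\ge1$.

For a window of $L$ mean spacings, define

$$
X_L=\frac1{2\pi}\int_0^{2\pi L}{\rm Re}\,\tau_{\rm W}\,dE,\qquad 
N_L=\#\{j:\ 0\le E_j\le2\pi L,\ \Gamma_j>\eta\}. \tag{2}
$$

Thus $X_L/L$ is the energy-averaged delay. The result of [2] reads $\mathbb E X_L=LF(\eta)$.

We also use the discrete-time version of the model [19]. Let $U$ be drawn from the circular ensemble of size $n$ and index $\beta$. Let $R^2$ be an independent Beta$(a+1,\beta n/2)$ variable, with $a=\beta n(g-1)/4$. The eigenvalues of $U\,{\rm diag}(R,1,\dots,1)$ are written $z_j=e^{(iE_j-\Gamma_j)/n}$, with Kramers pairs counted once. The reflection amplitude is

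$$
S(E)=\prod_{j=1}^n\frac{\zeta-z_j}{1-\bar z_j\zeta},\qquad \zeta=e^{iE/n}. \tag{3}
$$

With $V$ the Vandermonde determinant, the joint density in the unit disk is

$$
P(z)\propto|V(z)|^2\prod_{j,l=1}^n(1-z_j\bar z_l)^{\beta/2-1}\prod_{j=1}^n|z_j|^{2a}. \tag{4}
$$

For $a=0$ the $z_j$ are distributed as the eigenvalues of a circular ensemble of size $n+1$ with one row and column removed, and (4) is Theorem 1.1 of [13]. The case $a>0$ follows because $\prod_j|z_j|=R$.

Over a full period $L=n$, the argument principle gives $X_n=N_n$ exactly. We call this integer $\mathcal N(\eta)$.

**Theorem 1 (finite cavity).** *Consider the model (3)–(4) with any $n\ge1$, $g\ge1$ and $\eta>0$.*

*(a) For $\beta=1$, the number of poles in any Borel region is distributed as a sum of $n$ independent Bernoulli variables. Counts in disjoint regions have non-positive covariance.*

*(b) In each of the three classes $\mathcal N(\eta)$ is such a sum, and*

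$$
{\rm Var}\,\mathcal N(\eta)-\big[\mathbb E\mathcal N(\eta)-\mathbb E\mathcal N(2\eta)\big]\quad
\begin{cases}>0,&\beta=1,\\ =0,&\beta=2,\\ <0,&\beta=4.\end{cases} \tag{5}
$$

For $\beta=1,2$, the models (1) and (3) converge as $n\to\infty$ to the same random function $S(E)$ (Supplementary Section IV). Our main result concerns that limit.

**Theorem 2 (energy windows).** *Let $\beta=1$ or $2$, $g\ge1$ and $\eta>0$, and take $n\to\infty$ first.*

*(a) For $L\ge1$ we have $\mathbb EX_L=\mathbb EN_L=LF(\eta)$ and*

$$
\mathbb E(X_L-N_L)^2\le\eta+1+\tfrac12\ln L. \tag{6}
$$

*(b) There is a positive measure $\nu$ on $[0,1]$, of mass $F(\eta)$, such that for all real $s$*

$$
\lim_{L\to\infty}\frac1L\ln\mathbb Ee^{sX_L}=\Lambda(s)=\int\frac{\ln[1+(e^s-1)p]}{p}\,d\nu(p). \tag{7}
$$

*The averaged delay $X_L/L$ obeys a large deviation principle with speed $L$ and rate $\sup_s[sx-\Lambda(s)]$.*

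*(c) The limit $\sigma^2=\lim_{L\to\infty}{\rm Var}X_L/L=\int(1-p)\,d\nu$ exists and satisfies*

$$
0<F(\eta)-F(2\eta)\le\sigma^2\le F(\eta)-\max\Big\{F(\eta)^2,\ 4\eta\,e^{\beta(g-1)\eta}F(2\eta)^2\Big\}. \tag{8}
$$

*For $\beta=2$ the lower bound is an equality.*

*(d) The variable $(X_L-LF(\eta))/(\sigma\sqrt L)$ converges in law to a standard Gaussian. The distribution function of the standardized $N_L$ differs from the Gaussian one by at most $({\rm Var}N_L)^{-1/2}$.*

The mean-value formula of [2] is the first derivative of (7) at $s=0$.

*Comparison of the symmetry classes.* For $\beta=2$ and $4$ the Bernoulli probabilities in Theorem 1 are explicit. They give

$$
\lim_{n\to\infty}\frac1n\ln\mathbb Ee^{s\mathcal N}=\frac12\int_{-1}^1\ln[1+(e^s-1)p_\beta(u)]\,du,
$$

$$
p_2(u)=e^{-(g+u)\eta},\qquad p_4(u)=e^{-2gη}\Big[\cosh2u\eta+\frac gu\sinh2u\eta\Big]. \tag{9}
$$

The $\beta=2$ formula is a known consequence of [7,8], treated in detail at $g=1$ in [11]. We include it for comparison.

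For $\beta=1$, both sides of (8) can be evaluated from the known width distribution [4,5]. At perfect coupling that distribution has the tail $F(\eta)\sim1/(2\eta)$ [5]. The two bounds then have the same leading term:

$$
\sigma^2\sim\frac1{4\eta}\sim\frac{F(\eta)}2\qquad(g=1,\ \eta\to\infty). \tag{10}
$$

At every absorption and coupling, $\sigma^2\le F(1-F)\le1/4$. The counter is therefore at least as accurate as a count of independently drawn widths.

*Discussion.* The error bars in [2] were estimated as the inverse square root of the number of modes. For one channel, Theorem 2 proves this scaling and controls its coefficient $\sigma$. The averaged delay has Gaussian fluctuations and finite exponential moments, although the delay at a single energy has infinite variance. The theorem concerns the integral (2), so a measurement must resolve the phase of $S$ throughout the window.

Three questions remain open here. For $\beta=1$ we bound $\sigma^2$ but do not find it, or $\nu$, in closed form. For $\beta=4$ we treat only the full period. Finally, the $\beta=1$ proof uses the product form (4), and so does not cover two or more channels. We report no experiments or simulations.

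*Conclusions.* We have extended the pole-counting property of the complex Wigner time delay from its mean to its Gaussian fluctuations and large deviations, including single-channel systems with time-reversal invariance. The variance is controlled by mean delays at the two absorptions $\eta$ and $2\eta$.

---

# SUPPLEMENTARY MATERIAL

Section I proves that a generating function of the poles has no zeros, and draws four consequences. Section II proves Theorem 1. Section III estimates the time delay in a window at finite $n$. Section IV takes the limit and proves Theorem 2.

## I. A zero-free generating function

Let $\beta=1$ or $2$. Let $\mathcal H$ be the space of holomorphic functions in $L^2(|z|^{2a}d^2z)$ on the unit disk. It has the orthonormal basis $\varphi_k\propto z^k$, $k\ge0$. Under the density $|\varphi_k|^2|z|^{2a}$, the width $\Gamma=-n\ln|z|$ is exponential with rate

$$
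\lambda_k=2(k+1+a)/n. \tag{S1}
$$

Let $\varrho$ be the operator on antisymmetric functions in $\mathcal H^{\otimes n}$ with kernel proportional to

$$
V(z)\overline{V(z')}\prod_{j,l}(1-z_j\bar z'_l)^{\beta/2-1},
$$

normalized so that its diagonal gives (4). For $\beta=2$ it has rank one. For $\beta=1$, put $t_k(z)=\sum_jz_j^k$ and expand

$$
\prod_{j,l}(1-z_j\bar z_l')^{-1/2}=\exp\sum_{k\ge1}\frac{t_k(z)\overline{t_k(z')}}{2k}=\sum_\alpha C_\alpha\,t_\alpha(z)\overline{t_\alpha(z')}. \tag{S2}
$$

The $t_\alpha$ are products of the $t_k$, and all $C_\alpha>0$. In both cases $\varrho$ is therefore positive with trace one.

For a bounded operator $Y$ on $\mathcal H$, define $\mathcal Z(Y)={\rm Tr}\,\varrho\,Y^{\otimes n}$. If $T_w$ denotes multiplication by a bounded function $w$ followed by projection onto $\mathcal H$, then

$$
\mathbb E\prod_jw(z_j)=\mathcal Z(T_w). \tag{S3}
$$

**Lemma 1.** *If $Y_1,Y_2$ are bounded and self-adjoint, and $Y_2\ge\epsilon>0$, then $\mathcal Z(Y_1+iY_2)\ne0$.*

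*Proof.* For $\beta=2$, $\mathcal Z(Y)$ is the determinant of an $n\times n$ matrix with positive definite imaginary part, so it is nonzero. Now let $\beta=1$.

*Step 1: auxiliary particles.* Let $u_1,\dots,u_m$ lie on the unit circle with density proportional to $|V(u)|^4$. Put

$$
G_m(z,z')=\mathbb E_u\prod_{j,b}(1-z_j\bar u_b)(1-\bar z_j'u_b).
$$

Let $\varrho_m$ have the kernel $V(z)\overline{V(z')}G_m(z,z')$. In terms of the Vandermonde determinant $V(z,u)$ of all $D=n+m$ points,

$$
\varrho_m\propto\int du\,|V(u)|^2\,|V(\cdot,u)\rangle\langle V(\cdot,u)|. \tag{S4}
$$

On the diagonal this is a two-component weight like that of the generalized plasma [20], with one species inside the disk.

Let $\hat Y$ be the $D\times D$ matrix $\langle z^k,Yz^l\rangle$, and let $v(u)=(\bar u^k)_{0\le k<D}$. Laplace expansion of both sides gives

$$
\langle V(\cdot,u),Y^{\otimes n}V(\cdot,u)\rangle=n!\,[x_1\cdots x_m]\det\Big(\hat Y+\sum_bx_b\,v(u_b)v(u_b)^\dagger\Big), \tag{S5}
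$$

where the bracket extracts a coefficient.

*Step 2: contraction.* The integrand in (S4) is a trigonometric polynomial of degree less than $Q=D+m$ in each $u_b$. Each integral therefore equals an average over the $Q$th roots of unity $\omega_q$.

Suppose that $\hat Y_2$ is positive definite. With $f_q=(\bar\omega_q^k)_{0\le k<m}$, define

$$
\mathcal A(t,x)=\det\Big(\hat Y_1+t\hat Y_2+\sum_qx_q\,v(\omega_q)v(\omega_q)^\dagger\Big),
$$

$$
\mathcal B(x)=\Big(\prod_qx_q\Big)\det\Big(\sum_qx_q^{-1}f_qf_q^\dagger\Big)=\sum_{|J|=m}|V(\omega_J)|^2\prod_{q\notin J}x_q .
$$

The last equality is the Cauchy–Binet formula. Both polynomials have degree at most one in each $x_q$. Equations (S4) and (S5) thus give

$$
{\rm Tr}\,\varrho_m(Y_1+tY_2)^{\otimes n}\propto\partial_{x_1}\cdots\partial_{x_Q}\big[\mathcal A(t,x)\mathcal B(x)\big]_{x=0}. \tag{S6}
$$

Call a polynomial stable if it has no zeros when all its variables lie in the upper half-plane. Both $\mathcal A$ and $\mathcal B$ are stable, because their matrices then have definite imaginary parts.

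A product of stable polynomials is stable. Differentiating, or setting a variable to zero, gives a stable or identically zero polynomial, by the Gauss–Lucas and Hurwitz theorems. This is the contraction principle of [15,16]. The left side of (S6) has leading coefficient ${\rm Tr}\,\varrho_mY_2^{\otimes n}>0$. Hence it has no zeros with ${\rm Im}\,t>0$.

*Step 3: the limit.* We use Johansson's theorem [21]. For the points $u_b$ above and a smooth real function $h$ of mean zero,

$$
\lim_{m\to\infty}\mathbb E_u\,e^{\sum_bh(u_b)}=\exp\Big(\tfrac12\sum_{k\ge1}k|\hat h_k|^2\Big).
$$

Taking $h(u)=\sum_j\ln|1-z_j\bar u|^2$ shows that $G_m(z,z)$ converges to (S2) at $z'=z$.

The $G_m$ are locally bounded. Indeed, Cauchy–Schwarz reduces this to $z'=z$. If all $|z_j|\le r<1$, then Hölder's inequality, rotation invariance and subharmonicity give

$$
G_m(z,z)\le\mathbb E_u\prod_b|1-r\bar u_b|^{2n},
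$$

and the right side converges. A function holomorphic in $(z,\bar z')$ is determined by its values at $z'=z$. By Vitali's theorem, $G_m$ therefore converges to (S2) locally uniformly.

Let $(D_rf)(z)=f(rz)$ with $r<1$. The Taylor coefficients of $G_m(rz,rz')$ converge in $\ell^1$. Up to a fixed normalization, it follows that $D_r^{\otimes n}\varrho_mD_r^{\otimes n}\to D_r^{\otimes n}\varrho D_r^{\otimes n}$ in trace norm. As $r\to1$, the latter tends to $\varrho$ in trace norm.

Apply Step 2 to $D_rY_1D_r$ and $D_rY_2D_r$. It shows that $\mathcal Z(Y_1+tY_2)$ is a limit of polynomials without zeros in ${\rm Im}\,t>0$. Its leading coefficient is at least $\epsilon^n$, so Hurwitz's theorem proves the lemma. ∎

We now draw four consequences.

**(i) Real roots.** Let $A$ be bounded and self-adjoint. By Lemma 1 and complex conjugation, $x\mapsto\mathcal Z(A-x)$ has only real zeros $p_1,\dots,p_n$. They lie in the convex hull of the spectrum of $A$, since outside it $A-x$ is definite. By homogeneity,

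$$
\mathcal Z(1+tA)=\prod_{i=1}^n(1+tp_i). \tag{S7}
$$

If $A=T_{1_\Omega}$ for a region $\Omega$, then $p_i\in[0,1]$. By (S3), the count $N(\Omega)$ is distributed as a sum of independent Bernoulli variables with these probabilities.

**(ii) Linear statistics.** For a bounded real function $h$, take $A=T_{e^h-1}$ in (S7) and use $1+p\le e^p$. This gives the first inequality below. The second follows by expanding the first to second order in $h$.

$$
\ln\mathbb E\,e^{\sum_jh(z_j)}\le\mathbb E\sum_j\big(e^{h(z_j)}-1\big),\qquad
{\rm Var}\sum_jh(z_j)\le\mathbb E\sum_jh(z_j)^2. \tag{S8}
$$

**(iii) Negative correlation.** Let $A,B\ge0$ with $A+B\le1$, and set

$$
\Pi(x,y)=\mathcal Z\big(1+(x-1)A+(y-1)B\big).
$$

Adding $i\epsilon$ to the argument and applying Hurwitz's theorem shows that $\Pi$ is stable. It is positive for $x,y>0$.

Fix $x>0$. For small ${\rm Im}\,y>0$, the zeros of $\Pi(\cdot,y)$ lie in the closed lower half-plane, so ${\rm Im}\,\partial_x\ln\Pi\le0$. The function $\partial_x\ln\Pi$ is real for $y>0$. The Cauchy–Riemann equations then give $\partial_x\partial_y\ln\Pi\le0$ for $x,y>0$. For counts $N,N'$ in disjoint regions, we conclude that

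$$
{\rm Cov}(N,N')\le0,\qquad \mathbb Ee^{s(N+N')}\le\mathbb Ee^{sN}\,\mathbb Ee^{sN'}\quad(s\in\mathbb R). \tag{S9}
$$

**(iv) Variance bounds.** Let $\gamma$ be the one-body density matrix of $\varrho$, so that $0\le\gamma\le1$ and ${\rm Tr}\,\gamma=n$. By rotation invariance it is diagonal in the basis $\varphi_k$, with entries $\gamma_k$.

Suppose that $A=T_{1_\Omega}$ is of trace class, with orthonormal eigenbasis $e_i$ and eigenvalues $a_i$. Let $I_i\in\{0,1\}$ be the occupation number of $e_i$ in the state $\varrho$. Its mean is $n_i=\langle e_i,\gamma e_i\rangle$. Then

$$
\mathbb E(1+t)^{N(\Omega)}=\mathbb E\prod_i(1+ta_i)^{I_i}.
$$

So $N(\Omega)$ has the law obtained by keeping each occupied $e_i$ independently with probability $a_i$. Therefore

$$
{\rm Var}\,N(\Omega)=\sum_in_ia_i(1-a_i)+{\rm Var}\sum_ia_iI_i. \tag{S10}
$$

Applying (iii) to the projections onto $e_i$ and $e_j$ gives ${\rm Cov}(I_i,I_j)\le0$ for $i\neq j$. The last term in (S10) is thus at most $\sum_ia_i^2n_i(1-n_i)$. Cauchy–Schwarz gives $\sum_in_i^2a_i^2\ge(\sum_in_ia_i^2)^2/\sum_ia_i^2$. Hence

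$$
{\rm Tr}\,\gamma A-{\rm Tr}\,\gamma A^2\le{\rm Var}\,N(\Omega)\le{\rm Tr}\,\gamma A-\frac{({\rm Tr}\,\gamma A^2)^2}{{\rm Tr}A^2}. \tag{S11}
$$

## II. Counting poles in a finite cavity

Theorem 1(a) follows from (i) and (iii). For part (b), take $\Omega=\{\Gamma>\eta\}$.

For $\beta=1,2$, the operator $A$ is diagonal in the basis $\varphi_k$, with $a_k=e^{-\lambda_k\eta}$. Thus

$$
F_n(\eta):=\frac{\mathbb E\mathcal N(\eta)}n=\frac1n\sum_k\gamma_ke^{-\lambda_k\eta}\le\min\Big(1,\frac1{2\eta}\Big). \tag{S12}
$$

Squaring $a_k$ doubles $\eta$. The first sum in (S10) therefore equals $\mathbb E\mathcal N(\eta)-\mathbb E\mathcal N(2\eta)$, and the left side of (5) is ${\rm Var}\sum_ka_kI_k$.

For $\beta=2$, the occupied set is always $\{0,\dots,n-1\}$, so this variance vanishes. For $\beta=1$, the terms $1$ and $t_1$ in (S2) give positive probability to both $\{0,\dots,n-1\}$ and $\{0,\dots,n-2,n\}$. Since $a_{n-1}\ne a_n$, the variance is positive.

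For $\beta=4$ we use the Pfaffian structure [12]. Vandermonde's formula for the $2n$ points $z_j,1/\bar z_j$ gives

$$
|V(z)|^2\prod_{j,l}(1-z_j\bar z_l)=\det\big[z_j^k,\ \bar z_j^{\,2n-1-k}\big]_{0\le k<2n,\ 1\le j\le n}.
$$

For radial $w$, put $m_k=\int w\,|z|^{2k+2a}d^2z$. De Bruijn's identity [22] makes $\mathbb E\prod_jw(z_j)$ proportional to the Pfaffian of

$$
\int w\,\big(z^k\bar z^{\,2n-1-l}-z^l\bar z^{\,2n-1-k}\big)|z|^{2a}d^2z=\delta_{k+l,\,2n-1}(m_k-m_l).
$$

This Pfaffian is $\prod_{k<n}(m_k-m_{2n-1-k})$. As an unordered set, the widths are therefore independent variables with densities proportional to $e^{-\lambda\Gamma}-e^{-\lambda'\Gamma}$, where $\lambda=\lambda_k$ and $\lambda'=\lambda_{2n-1-k}$. The Bernoulli probabilities are

$$
p_k(\eta)=\frac{\lambda'e^{-\lambda\eta}-\lambda e^{-\lambda'\eta}}{\lambda'-\lambda}. \tag{S13}
$$

The hazard rate $-p_k'/p_k$ is strictly increasing, so $p_k(2\eta)<p_k(\eta)^2$. Summing over $k$ proves the last line of (5).

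Equation (9) follows by Riemann sums. For $\beta=2$, $\lambda_k\to g+u$ with $-1<u<1$. For $\beta=4$, $(\lambda,\lambda')\to(2g-2u,\,2g+2u)$ with $0<u<1$, and $p_4$ is even. ∎

## III. The time delay in an energy window

Here $\beta=1$ or $2$, the model is (3), and $1\le L\le n$. Put $I=[0,2\pi L]$. The Fourier coefficients $c_m$ of $1_I$ on the period $2\pi n$ satisfy

$$
\sum_m|c_m|^2=L/n,\qquad |c_m|\le1/(\pi|m|).
$$

**The delay and the count.** Introduce the Poisson kernel $\mathcal P_b(E)=n^{-1}\sum_me^{(imE-b|m|)/n}$. Differentiating (3) gives the periodic form of the resonance sum in [2]:

$$
{\rm Re}\,\tau_{\rm W}=\frac12\sum_j\Big[\mathcal P_{\Gamma_j+\eta}(E-E_j)+{\rm sgn}(\Gamma_j-\eta)\,\mathcal P_{|\Gamma_j-\eta|}(E-E_j)\Big].
$$

Let $\chi_b=(2\pi)^{-1}\mathcal P_b*1_I$, which takes values in $[0,1]$. Then $X_L-N_L=\sum_j\varepsilon_\eta(E_j,\Gamma_j)$, where

$$
\varepsilon_\eta=\tfrac12(\chi_{\Gamma+\eta}-1_I)+\tfrac12{\rm sgn}(\Gamma-\eta)\,(\chi_{|\Gamma-\eta|}-1_I).
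$$

We have $|\varepsilon_\eta|\le1$ and $\int\varepsilon_\eta\,dE=0$. By rotation invariance, $\mathbb EX_L=\mathbb EN_L=LF_n(\eta)$.

Parseval's identity and $\sum_{m\ge1}m^{-2}\min(1,xm)^2\le3x$ give

$$
\int(\chi_b-1_I)^2\frac{dE}{2\pi}=n\sum_m|c_m|^2\big(1-e^{-b|m|/n}\big)^2\le\min(b,L).
$$

Hence $\int\varepsilon_\eta^2\,dE/2\pi\le\min(\Gamma+\eta,L)$. Averaging over the widths with (S12),

$$
\mathbb E\sum_j\varepsilon_\eta^2\le\eta+\int_0^LF_n(y)\,dy\le\ell:=\eta+1+\tfrac12\ln L.
$$

Now (S8) yields

$$
\mathbb E(X_L-N_L)^2\le\ell,\qquad \ln\mathbb Ee^{s(X_L-N_L)}\le\tfrac12s^2e^{|s|}\ell. \tag{S14}
$$

**Evaluation of the traces.** For $\Omega=\{E\in I,\ \Gamma>\eta\}$, direct integration gives

$$
|A_{kl}|^2=|c_{k-l}|^2\,\frac{4\lambda_k\lambda_l}{(\lambda_k+\lambda_l)^2}\,e^{-(\lambda_k+\lambda_l)\eta}.
$$

Fix a small $\delta>0$ and let $k\ge\delta n$. When $|l-k|\le\delta^2n$, the factor multiplying $|c_{k-l}|^2$ is $e^{-2\lambda_k\eta}(1+O(\delta))$. The remaining $l$ contribute $O(e^{-\lambda_k\eta}/\delta^2n)$ to $(A^2)_{kk}$. Thus

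$$
(A^2)_{kk}=\frac Ln\Big[e^{-2\lambda_k\eta}+O\Big(\delta+\frac1{\delta^2L}\Big)e^{-\lambda_k\eta}\Big].
$$

For $k<\delta n$ we use $(A^2)_{kk}\le L/n$. Sum over $k$, using $\gamma_k\le1$ and $\lambda_0\to\beta(g-1)/2$. Letting $n\to\infty$, then $L\to\infty$, then $\delta\to0$, we find

$$
\frac{{\rm Tr}\,\gamma A^2}L-F_n(2\eta)\to0,\qquad \frac{{\rm Tr}A^2}L\to\frac{e^{-\beta(g-1)\eta}}{4\eta}. \tag{S15}
$$

For $\beta=2$, the determinantal formula is ${\rm Var}N_L={\rm Tr}\,\gamma A-\sum_{k,l<n}|A_{kl}|^2$. The same estimate, also discarding the modes $k>(1-\delta)n$, gives

$$
{\rm Var}N_L/L-[F_n(\eta)-F_n(2\eta)]\to0\qquad(\beta=2). \tag{S16}
$$

**The binomial bound.** Let $X_L^0$ be $X_L$ at $\eta=0$. The phase of $S$ increases along the real axis. It takes one fixed value modulo $2\pi$ exactly at the eigenphases of $U$, as (S18) below shows. So $X_L^0$ differs from the number of eigenphases in the window by at most one.

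That number has variance $O(\ln(2+L))$, uniformly in $n$ [23]. With $c=F_n(\eta)$, write

$$
N_L=\sum_j(1_\Omega-c\,1_I)(z_j)-c\sum_j\varepsilon_0(z_j)+cX_L^0 .
$$

By (S8), the first sum has variance at most $Lc(1-c)$, and the second has variance $O(\ln(2+L))$. Therefore

$$
\sqrt{{\rm Var}N_L}\le\sqrt{LF_n(1-F_n)}+O\big(\sqrt{\ln(2+L)}\big). \tag{S17}
$$

## IV. The limit of large systems

**The two models have the same limit.** We follow the argument for random Herglotz functions in [24]; see [14] for the circular case. Up to a constant phase, both models have the form

$$
S=\frac{1-i\kappa_nK_n}{1+i\kappa_nK_n},\qquad K_n(E)=\frac{\sum_jw_j\,h_n(E-x_j)}{n^{-1}\sum_jw_j}. \tag{S18}
$$

The $x_j$ are the levels of the closed system. The $w_j$ are independent Gamma variables of shape $\beta/2$ and mean one, independent of the levels.

For (1), $h_n(x)=2/x$ and $\kappa_n=\kappa$. For (3), $h_n(x)=n^{-1}\cot(x/2n)$, with $|x_j|\le\pi n$ and $\kappa_n=(1-R)/(1+R)$. This follows from the rank-one formula for $\det[\zeta-U\,{\rm diag}(R,1,\dots,1)]$.

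Since $R^2\to(g-1)/(g+1)$ in probability, $\kappa_n\to\kappa$ on the branch $\kappa\le1$. The branch $\kappa>1$ corresponds to $R\to-R$, which leaves the law of the poles unchanged.

In both models the levels converge to the sine process of index $\beta$. So the sum over $|x_j|\le B$ has the same limit in both. It remains to bound the terms with $|x_j|>B$.

For $E$ in a compact subset of the upper half-plane and large $|x|$,

$$
|h_n(E-x)|\le\frac C{|x|},\qquad |h_n'(E-x)|+|h_n(E-x)+h_n(E+x)|\le\frac C{x^2}.
$$

We use the bounds of [23]. In an interval of length $x$, the mean square deviation of the level count from its uniform or semicircle value is $O(\ln(2+x))$, uniformly in $n$.

Write $w_j=1+(w_j-1)$. The part containing $w_j-1$ has second moment $O(1/B)$. The other part has mean $O(1/B)$, because the level density is even. Integration by parts bounds its standard deviation by $O(\sqrt{\ln B}/B)$.

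The remainder thus vanishes in $L^2$ as $B\to\infty$, uniformly in $n$, and locally uniformly in $E$ by Cauchy's formula. Both models converge in law to one analytic function $S$, with $|S|<1$ in the upper half-plane. Its zeros are at $E_j+i\Gamma_j$, and they form a process stationary in $E$.

**Convergence of the counters.** By (S12), the width density at finite $n$ is at most $1/\Gamma$. The mean number of zeros in the window above height $y$ is at most $L/2y$. The boundary of $\Omega$ therefore almost surely contains no limiting zero, and no counted zeros escape to infinity.

It follows that $(X_L,N_L)$ in model (3) converges in law to the same pair for the limiting $S$. Exponential moments converge too, by (S8) and (S14). In particular $F_n\to F$, and the estimates (S9) and (S14) hold in the limit. This proves Theorem 2(a).

**The generating function.** At finite $n$, (S7) can be written

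$$
\ln\mathbb Ee^{sN_L}=\int\frac{\ln[1+(e^s-1)p]}p\,d\nu_L(p),\qquad \nu_L=\sum_ip_i\delta_{p_i}.
$$

The integrand is continuous on $[0,1]$. By compactness the representation survives $n\to\infty$, with $\nu_L$ of mass $LF(\eta)$ and ${\rm Var}N_L=\int(1-p)\,d\nu_L$.

By (S9) and stationarity, the left side is subadditive in $L$. Divided by $L$, it therefore converges for every $s$. Its expansion in powers of $e^s-1$ determines the moments of any limit point of $\nu_L/L$. Hence $\nu_L/L$ converges weakly to a measure $\nu$.

This proves (7), and the existence of $\sigma^2$, for $N_L$. Both statements pass to $X_L$ by (S14), using Hölder's inequality and the continuity of $\Lambda$ for the first. Since $\Lambda$ is finite and differentiable on $\mathbb R$, the Gärtner–Ellis theorem completes part (b).

**The variance.** Equations (S11) and (S15)–(S17) give everything in part (c) except strict positivity. For that, Jensen's formula applied to (3) gives

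$$
-\mathbb E\ln|S(i\eta)|=\int_0^\eta F_n(y)\,dy .
$$

The limiting $S$ has $|S(i\eta)|<1$, so Fatou's lemma shows that $F$ is not identically zero. By (S12) and Vitali's theorem, $F$ is analytic for $\eta>0$. It is also non-increasing and tends to zero. It is therefore strictly decreasing, and $F(\eta)>F(2\eta)$.

**The Gaussian limit.** The third absolute central moment of a Bernoulli variable is at most its variance. The Berry–Esseen theorem thus gives the bound in part (d) at finite $n$, and the bound persists in the limit. Finally, ${\rm Var}N_L\sim\sigma^2L$ with $\sigma>0$, while $(X_L-N_L)/\sqrt L\to0$ in $L^2$ by (S14). This proves the central limit theorem for $X_L$. ∎
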